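\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\QQ{\mathbb{Q}}
\newcommand\Par{\mathcal{P}}
\newcommand\LHT{\operatorname{LHT}}
\newcommand\wt{\operatorname{wt}}
\newcommand\lm{{\lambda/\mu}}
\newcommand\flr[1]{\left\lfloor #1\right\rfloor}

\title{Lecture hall tableaux and a bidiagonal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Corteel and Kim that identify generating functions for lecture hall tableaux with mixed moments of multivariate little $q$-Jacobi polynomials and evaluate them for straight shapes. The two types of tableaux come from one product of elementary matrices and its inverse. We show that this product diagonalizes the little $q$-Jacobi operator. Both product formulas then follow from the Vandermonde determinant. The proof uses no Selberg-type integral, no $q$-series summation, no lattice paths, and no earlier lecture hall theorem.
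\end{abstract}

\maketitle

\section{Introduction}

The integer solutions of the two systems
\[
\frac{t_1}{n}\ge\frac{t_2}{n-1}\ge\dots\ge\frac{t_n}{1}\ge0
\qquad\text{and}\qquad
\frac{t_1}{1}\ge\frac{t_2}{2}\ge\dots\ge\frac{t_n}{n}\ge0
\]
are the \emph{lecture hall partitions} of Bousquet-M\'elou and Eriksson \cite{BME1} and the \emph{anti-lecture hall compositions} of Corteel and Savage \cite{ALHC}. Each family is counted by a simple product; see Savage \cite{Savage} for the history. Corteel and Kim \cite{LHT} realized the two families as the columns and rows of a tableau and related such tableaux to the little $q$-Jacobi polynomials. In this paper we derive their main results from elementary linear algebra.

Let $q,u,v$ be indeterminates and write $(z)_k=(1-z)(1-zq)\cdots(1-zq^{k-1})$. Throughout the paper,
\[
a=-uv,\qquad b=-u/v.
\]
The monic \emph{little $q$-Jacobi polynomial} of degree $m$ is
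\begin{equation}\label{eq:p}
p_m(x)=(-1)^mq^{\binom m2}\frac{(aq)_m}{(abq^{m+1})_m}
\sum_{k=0}^m\frac{(q^{-m})_k(abq^{m+1})_k}{(q)_k(aq)_k}(qx)^k.
\end{equation}
Fix $n\ge1$, and let $\Par_n$ be the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$. For $\lambda\in\Par_n$ we put $l_i=\lambda_i+n-i$. With $\Delta=\prod_{i<j}(x_i-x_j)$, the \emph{Schur polynomial} and the \emph{multivariate little $q$-Jacobi polynomial} are
\[
s_\lambda=\frac{\det\big(x_i^{l_j}\big)_{i,j=1}^n}{\Delta},\qquad
p_\lambda=\frac{\det\big(p_{l_j}(x_i)\big)_{i,j=1}^n}{\Delta}.
\]
The \emph{mixed moments} $M_{\lambda,\mu}$ and the \emph{dual mixed moments} $N_{\lambda,\mu}$ are the transition coefficients
\[
s_\lambda=\sum_{\mu\in\Par_n}M_{\lambda,\mu}\,p_\mu,\qquad
p_\lambda=\sum_{\mu\in\Par_n}N_{\lambda,\mu}\,s_\mu.
\]
Thus $M_{\lambda,\mu}=\mathfrak L(s_\lambda p_\mu)/\mathfrak L(p_\mu^2)$ for any linear functional $\mathfrak L$ that makes the $p_\mu$ orthogonal with nonzero norms, such as the one in \cite{Stokman}.

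We regard $\lambda$ as the set of cells $(i,j)$ with $1\le j\le\lambda_i$, and write $\lm=\lambda\setminus\mu$ when $\mu\subseteq\lambda$. The cell $s=(i,j)$ has \emph{content} $c(s)=j-i$.

\begin{defn}[\cite{LHT}]
Let $\mu\subseteq\lambda$ be in $\Par_n$. For a map $T:\lm\to\{0,1,2,\dots\}$, consider the ratios $T(s)/(n+c(s))$. We call $T$ a \emph{lecture hall tableau}
\begin{itemize}
\item of \emph{type $(n,\ge,>)$} if the ratios decrease weakly along rows and strictly down columns,
\item of \emph{type $(n,<,\le)$} if the ratios increase strictly along rows and weakly down columns.
\end{itemize}
Its \emph{weight} is
\[
\wt(T)=\prod_{s\in\lm}w\big(T(s),n+c(s)\big),\qquad
w(t,m)=q^{t}u^{\flr{t/m}}v^{o(\flr{t/m})},
\]
where $o(h)\in\{0,1\}$ is the residue of $h$ modulo $2$. The sums of the weights of all tableaux of the two types are denoted by $LS^{(n,\ge,>)}_\lm$ and $LS^{(n,<,\le)}_\lm$.
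\end{defn}

These sums are power series in $u$. In \cite{LHT} they are written with the argument $(\mathbf q;u,v)$. The two main theorems of that paper are as follows.

\begin{thm}[Corteel and Kim]\label{thm:moments}
For $\mu\subseteq\lambda$ in $\Par_n$,
\[
M_{\lambda,\mu}=LS^{(n,\ge,>)}_\lm,\qquad
N_{\lambda,\mu}=(-1)^{|\lm|}LS^{(n,<,\le)}_\lm.
\]
If $\mu\not\subseteq\lambda$, then $M_{\lambda,\mu}=N_{\lambda,\mu}=0$.
\end{thm}

\begin{thm}[Corteel and Kim]\label{thm:product}
For $\lambda\in\Par_n$,
\begin{align}
\label{eq:prod1}
LS^{(n,\ge,>)}_\lambda&=V_\lambda\prod_{i=1}^n\frac{(-uvq^{n-i+1})_{\lambda_i}}{(u^2q^{2n-i+1})_{\lambda_i}},\\
\label{eq:prod2}
LS^{(n,<,\le)}_\lambda&=q^{n(\lambda')-n(\lambda)}\,V_\lambda
\prod_{i=1}^n\frac{(-uvq^{n-i+1})_{\lambda_i}}{(u^2q^{l_i+1})_{l_i}}
\prod_{1\le i<j\le n}(1-u^2q^{l_i+l_j+1}),
\end{align}
where $n(\lambda)=\sum_i(i-1)\lambda_i$, $n(\lambda')=\sum_i\binom{\lambda_i}2$, and
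\[
V_\lambda=\prod_{1\le i<j\le n}\frac{q^{l_j}-q^{l_i}}{q^{i-1}-q^{j-1}}
=\prod_{1\le i<j\le n}\frac{q^{l_j}-q^{l_i}}{q^{n-j}-q^{n-i}}.
\]
\end{thm}

The exponent $n(\lambda')-n(\lambda)$ in \eqref{eq:prod2} is that of \cite[Corollary~5.4]{LHT}. The introduction of the arXiv version prints its negative. This is a misprint: for $n=1$ and $\lambda=(2)$ the smallest tableau has entries $0,1$ and weight $q$.

Corteel and Kim start from the truncated lecture hall theorems of Corteel and Savage \cite{trunc}, which rest on the two $q$-Chu--Vandermonde sums, and compare them with moments computed by the $q$-Saalsch\"utz sum. They reach Theorem~\ref{thm:moments} through Jacobi--Trudi formulas for each type, obtained from the Lindstr\"om--Gessel--Viennot lemma. For \eqref{eq:prod1} they use Kadell's $q$-Selberg integral \cite{Kadell}, or alternatively a determinant evaluated by Krattenthaler. For \eqref{eq:prod2} they use another determinant, equivalent to \cite[Theorem~27]{Krat}. Later Corteel, Jonnadula, Keating and Kim \cite{CJKK} recovered the one-variable model without \cite{trunc} and extended it to the $q$-Askey scheme. There, as in \cite{LHT}, the two types are linked by a sign-reversing involution and the route to several variables is through non-intersecting paths.

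Our proof has three steps, each of which treats both types together.
\begin{enumerate}
\item We order the pairs $(t,m)$ by the ratio $t/m$ and multiply one elementary matrix for each pair. The product $P$ generates the tableaux of one type, and $P^{-1}$ generates those of the other.
\item The factors with a given value of $\flr{t/m}$ conjugate one bidiagonal matrix into another, whose off-diagonal entries have one more factor $u$. So $P$ diagonalizes the initial matrix, which is the little $q$-Jacobi operator. This gives Theorem~\ref{thm:moments}.
\item For straight shapes, the relevant minors of $P$ and $P^{-1}$ are Vandermonde determinants up to row factors and a constant. This gives Theorem~\ref{thm:product}.
\end{enumerate}

Several ingredients are known, although we prove all that we use. The action of elementary matrices on minors by moving single cells is the transfer matrix form of the path method; see Berenstein, Fomin and Zelevinsky \cite[Section~2.4]{BFZ} and Fomin and Greene \cite{FG}. Sorting entries by the integer parts of their ratios goes back to \cite{BME3}, and the accompanying substitution $v\mapsto1/v$ appears in \cite{trunc}. The same layers are used in \cite{bounded,CJKK}. Eigenvectors of bidiagonal operators are the basis of the approach to the $q$-Askey scheme of Vinet and Zhedanov \cite{VZ} and Verde-Star \cite{VS}, and the little $q$-Jacobi operator is known to be bidiagonal in two different bases \cite{BMVZ,Koornwinder}. What appears to be new is the observation that the lecture hall weights come from iterating this change of basis, together with the resulting short proof of both theorems.

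Section~\ref{sec:basic} contains the linear algebra that we need. Sections~\ref{sec:tableaux}, \ref{sec:jacobi} and \ref{sec:products} carry out the three steps, and Section~\ref{sec:further} raises two questions.

\section{Definitions and basic results}\label{sec:basic}

We work over the field $F=\QQ(q,v)((u))$. All limits are taken coefficientwise in the $u$-adic topology.

\subsection{From one variable to several}

Let $A$ be a linear operator on $F[x]$, and write $Ax^m=\sum_kA_{m,k}x^k$. Applying $A$ in each variable gives an operator $A^{\otimes n}$ on $F[x_1,\dots,x_n]$. It commutes with permutations of the variables, so it preserves alternating polynomials. Hence
\[
\widehat Af=\Delta^{-1}A^{\otimes n}(\Delta f)
\]
defines an operator on symmetric polynomials, and $A\mapsto\widehat A$ respects products and inverses. We have
\begin{equation}\label{eq:hat}
\widehat As_\lambda=\Delta^{-1}\det\big((Ax^{l_j})(x_i)\big)_{i,j=1}^n.
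\end{equation}
The coefficient of $s_\mu$ in a symmetric polynomial $f$ is the coefficient of $\prod_ix_i^{\mu_i+n-i}$ in $\Delta f$. Since row $i$ of the matrix in \eqref{eq:hat} involves only $x_i$, we obtain
\begin{equation}\label{eq:minor}
[s_\mu]\,\widehat As_\lambda=\det\big(A_{l_j,\,\mu_i+n-i}\big)_{i,j=1}^n.
\end{equation}

\subsection{The little $q$-Jacobi operator}

The classical $q$-difference operator of the polynomials $p_m$ \cite[Section~14.12]{KLS} is
\[
Lf(x)=a(bqx-1)\frac{f(qx)-f(x)}{x}+(x-1)\frac{f(x/q)-f(x)}{x}.
\]
Put $\phi_m(x)=(x-1)(x-q)\cdots(x-q^{m-1})$ and
\[
\theta_m=(q^{-m}-1)(1-abq^{m+1}),\qquad \gamma_m(z)=(1-q^{-m})(1-zq^m).
\]
The $\theta_m$ are distinct, because
\begin{equation}\label{eq:theta}
\theta_m-\theta_k=(q^{-m}-q^{-k})(1-abq^{m+k+1}).
\end{equation}

\begin{lem}\label{lem:L}
We have $L1=0$, and for $m\ge1$,
\begin{align}
\label{eq:Lx} Lx^m&=\theta_mx^m+\gamma_m(a)x^{m-1},\\
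\label{eq:Lphi} L\phi_m&=\theta_m\phi_m-aq^m\gamma_m(b)\phi_{m-1}.
\end{align}
\end{lem}
\begin{proof}
The value of $L1$ and \eqref{eq:Lx} are read off from the definition. Taking out common factors, we find
\[
\phi_m(qx)-\phi_m(x)=(q^m-1)x\phi_{m-1}(x),\qquad
(x-1)\big(\phi_m(x/q)-\phi_m(x)\big)=(q^{-m}-1)x\phi_m(x).
\]
Hence $L\phi_m=a(q^m-1)(bqx-1)\phi_{m-1}+(q^{-m}-1)\phi_m$. Substituting $(bqx-1)\phi_{m-1}=bq\phi_m+(bq^m-1)\phi_{m-1}$ gives \eqref{eq:Lphi}.
\end{proof}

Define $\nu_{m,k}$ and $\sigma_{m,k}$ by $p_m=\sum_k\nu_{m,k}x^k$ and $x^m=\sum_k\sigma_{m,k}p_k$. They satisfy two-term recurrences, as for any bidiagonal operator with distinct eigenvalues; compare \cite[Section~4]{VS}.

\begin{lem}\label{lem:eigen}
We have $Lp_m=\theta_mp_m$, and for all $m,k\ge0$,
\begin{align}
\label{eq:nu}
\nu_{m,k}&=\nu_{m,0}\prod_{j=0}^{k-1}\frac{\theta_m-\theta_j}{\gamma_{j+1}(a)},\\
\label{eq:sigma}
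\sigma_{m,k}&=\frac{(abq^2)_{2k}}{(q)_k(aq)_k}\cdot\frac{(q^{m-k+1})_k(aq)_m}{(abq^2)_{m+k}}.
\end{align}
\end{lem}
\begin{proof}
By \eqref{eq:theta},
\[
\frac{\theta_m-\theta_j}{\gamma_{j+1}(a)}=q\,\frac{(1-q^{j-m})(1-abq^{m+j+1})}{(1-q^{j+1})(1-aq^{j+1})},
\]
so \eqref{eq:nu} restates \eqref{eq:p}. It gives $\theta_k\nu_{m,k}+\gamma_{k+1}(a)\nu_{m,k+1}=\theta_m\nu_{m,k}$, which by \eqref{eq:Lx} says that $Lp_m=\theta_mp_m$.

Now the coefficient of $p_k$ in \eqref{eq:Lx} yields $\theta_k\sigma_{m,k}=\theta_m\sigma_{m,k}+\gamma_m(a)\sigma_{m-1,k}$. For $m>k$ this reads
\[
\sigma_{m,k}=\frac{(1-q^m)(1-aq^m)}{(1-q^{m-k})(1-abq^{m+k+1})}\,\sigma_{m-1,k}.
\]
The right side of \eqref{eq:sigma} satisfies the same recurrence, equals $1$ for $m=k$, and vanishes for $m<k$.
\end{proof}

\section{Lecture hall tableaux and elementary operators}\label{sec:tableaux}

In this section we show that one product of operators accounts for both types of tableaux.

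\begin{defn}
A \emph{letter} is a pair $(t,m)$ of integers with $t\ge0$ and $m\ge1$. The letters are totally ordered by
\[
(t,m)\prec(t',m')\quad\Longleftrightarrow\quad
\frac tm<\frac{t'}{m'},\quad\text{or}\quad\frac tm=\frac{t'}{m'}\text{ and }m>m'.
\]
In a filling $T$ of $\lm$, the letter of the cell $s$ is $(T(s),n+c(s))$.
\end{defn}

The content goes up by one along a row and down by one down a column. By the rule for ties, $T$ has type $(n,<,\le)$ exactly when its letters strictly increase along rows and down columns. It has type $(n,\ge,>)$ exactly when they strictly decrease in both directions.

For $m\ge1$ and $z\in F$, let $E_m(z)$ be the operator that sends $x^m$ to $x^m+zx^{m-1}$ and fixes all other powers of $x$. Its inverse is $E_m(-z)$. For a finite set of letters $X=\{(t_1,m_1)\prec\dots\prec(t_r,m_r)\}$, put $w_i=w(t_i,m_i)$ and
\[
P_X=E_{m_1}(-w_1)\cdots E_{m_r}(-w_r),\qquad\text{so that}\qquad
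P_X^{-1}=E_{m_r}(w_r)\cdots E_{m_1}(w_1).
\]
Let $LS^{(n,\ge,>)}_\lm[X]$ and $LS^{(n,<,\le)}_\lm[X]$ be the sums of the weights of those tableaux whose letters all lie in $X$.

\begin{prop}\label{prop:tableaux}
For $\lambda\in\Par_n$,
\[
\widehat P_Xs_\lambda=\sum_{\mu\subseteq\lambda}(-1)^{|\lm|}LS^{(n,<,\le)}_\lm[X]\,s_\mu,\qquad
\widehat P_X^{-1}s_\lambda=\sum_{\mu\subseteq\lambda}LS^{(n,\ge,>)}_\lm[X]\,s_\mu.
\]
\end{prop}
\begin{proof}
Take $A=E_m(z)$ in \eqref{eq:hat}. The matrix differs from $(x_i^{l_j})$ only if $l_j=m$ for some $j$, and then $z(x_i^{m-1})_i$ is added to column $j$. The extra determinant vanishes if $j<n$ and $l_{j+1}=m-1$. Otherwise the cell $(j,\lambda_j)$, whose content is $m-n$, is a removable corner of $\lambda$, and lowering $l_j$ by one removes it. Thus
\begin{equation}\label{eq:corner}
\widehat{E_m(z)}\,s_\lambda=
\begin{cases}
s_\lambda+z\,s_{\lambda\setminus\{e\}}&\text{if $\lambda$ has a removable corner $e$ with $n+c(e)=m$,}\\
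s_\lambda&\text{otherwise.}
\end{cases}
\end{equation}

Expand $\widehat P_Xs_\lambda$ by \eqref{eq:corner}. The terms are indexed by the chains of partitions
\[
\lambda=\lambda^{(r)}\supseteq\dots\supseteq\lambda^{(0)}=\mu
\]
in which $\lambda^{(i)}/\lambda^{(i-1)}$ is empty or is one cell of content $m_i-n$. Writing $t_i$ in that cell produces a filling $T$ of $\lm$ with strictly increasing letters from $X$, and the term is $(-1)^{|\lm|}\wt(T)s_\mu$. Conversely, given such a filling, $\mu$ together with the cells of letter at most $(t_i,m_i)$ is a partition $\lambda^{(i)}$. The cells of letter $(t_i,m_i)$ are removable corners of $\lambda^{(i)}$ with equal contents, so there is at most one. Hence each filling comes from exactly one chain, which proves the first formula.

In $P_X^{-1}$ the order of the letters is reversed and the signs are absent. The same expansion therefore lists the fillings with strictly decreasing letters.
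\end{proof}

\section{Multivariate little $q$-Jacobi polynomials}\label{sec:jacobi}

In this section we show that the product over all letters sends $x^m$ to $p_m$, and we deduce Theorem~\ref{thm:moments}.

Fix $d\ge1$ and restrict all operators on $F[x]$ to the polynomials of degree at most $d$. For $h\ge0$, let
\[
X_h=\{(hm+r,m):0\le r<m\le d\},\qquad K_h=P_{X_h}.
\]
For example, if $d=2$, then $X_0$ consists of $(0,2)\prec(0,1)\prec(1,2)$, and $K_0=E_2(-1)E_1(-1)E_2(-q)$ sends $x^2$ to $(x-1)(x-q)$.

\begin{lem}\label{lem:K0}
For $0\le m\le d$, we have $K_0x^m=\phi_m$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:tableaux} with $n=1$, the coefficient of $x^k$ in $K_0x^m$ is the sum of $\prod_j(-q^{t_j})$ over the integer sequences with
\[
0\le\frac{t_{k+1}}{k+1}<\dots<\frac{t_m}{m}<1.
\]
If $0\le t_j<j$, the inequality $t_j/j<t_{j+1}/(j+1)$, that is, $t_j+t_j/j<t_{j+1}$, is equivalent to $t_j<t_{j+1}$. So the sequences are those with $0\le t_{k+1}<\dots<t_m<m$, a condition which itself forces $t_j<j$. The sum is therefore the coefficient of $x^k$ in $\prod_{t=0}^{m-1}(x-q^t)$.
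\end{proof}

\begin{prop}\label{prop:diag}
As $h\to\infty$, the product $K_0K_1\cdots K_{h-1}$ converges to the operator $P:x^m\mapsto p_m$, and its inverse converges to $P^{-1}$.
\end{prop}
\begin{proof}
Let $a_h=a$ for even $h$ and $a_h=b$ for odd $h$, and put $\rho_{h,m}=q^{hm}u^hv^{o(h)}$. Then
\begin{equation}\label{eq:rho}
w(hm+r,m)=\rho_{h,m}\,w(r,m)\quad(0\le r<m),\qquad \rho_{h+1,m}=-a_hq^m\rho_{h,m}.
\end{equation}
For a sequence $(g_m)_{m\ge1}$, write $B(g_m)$ for the operator with $1\mapsto0$ and $x^m\mapsto\theta_mx^m+g_mx^{m-1}$. Set
\[
L_h=B\big(\rho_{h,m}\gamma_m(a_h)\big),
\]
so that $L_0=L$. We claim that
\begin{equation}\label{eq:step}
L_hK_h=K_hL_{h+1}.
\end{equation}

Lemmas~\ref{lem:L} and \ref{lem:K0} give, for even $h$,
\begin{equation}\label{eq:base}
B\big(\gamma_m(a_h)\big)\,K_0=K_0\,B\big(-a_hq^m\gamma_m(a_{h+1})\big).
\end{equation}
The substitution $v\mapsto1/v$ exchanges $a$ and $b$ and fixes $\theta_m$ and $K_0$, so \eqref{eq:base} holds for odd $h$ too. Let $D$ be the diagonal operator $x^m\mapsto\rho_{h,1}\cdots\rho_{h,m}x^m$. Then
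\[
D^{-1}B(g_m)D=B(\rho_{h,m}g_m),\qquad D^{-1}E_m(z)D=E_m(\rho_{h,m}z).
\]
The map $(r,m)\mapsto(hm+r,m)$ is an order-preserving bijection from $X_0$ to $X_h$, so $D^{-1}K_0D=K_h$ by the first identity in \eqref{eq:rho}. By the second, conjugation by $D$ turns \eqref{eq:base} into \eqref{eq:step}.

Iterating \eqref{eq:step}, we obtain
\[
L\,K_0\cdots K_{h-1}=K_0\cdots K_{h-1}\,L_h.
\]
All matrix entries of $K_h^{\pm1}$ and $L_h$ lie in $\QQ(q,v)[[u]]$. Modulo $u^h$, the operators $K_h^{\pm1}$ are the identity and $L_h$ is the diagonal operator $B(0)$. Hence $K_0\cdots K_{h-1}$ has a limit $Q$, its inverse tends to $Q^{-1}$, and $LQ=QB(0)$. Thus $Qx^m$ is a monic eigenvector of $L$ with eigenvalue $\theta_m$. The eigenvalues of $L$ are simple, so $Qx^m=p_m$ by Lemma~\ref{lem:eigen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $P$ be the operator $x^m\mapsto p_m$ on all of $F[x]$. By \eqref{eq:hat}, we have $\widehat Ps_\mu=p_\mu$ for every $\mu\in\Par_n$. Therefore
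\begin{equation}\label{eq:MN}
N_{\lambda,\mu}=[s_\mu]\,\widehat Ps_\lambda,\qquad M_{\lambda,\mu}=[s_\mu]\,\widehat P^{-1}s_\lambda.
\end{equation}
Take $d\ge l_1$ and $X=X_0\cup\dots\cup X_{h-1}$, so that $P_X=K_0\cdots K_{h-1}$. Let $h\to\infty$ in Proposition~\ref{prop:tableaux}. By \eqref{eq:hat} and Proposition~\ref{prop:diag}, the left sides tend to $\widehat Ps_\lambda$ and $\widehat P^{-1}s_\lambda$. Every cell $s$ of $\lambda$ has $n+c(s)\le d$, so a tableau with a letter outside $X$ has weight divisible by $u^h$. Hence the restricted sums on the right tend to the unrestricted ones.
\end{proof}

\section{Product formulas for moments and dual moments}\label{sec:products}

In this section we evaluate $M_{\lambda,\emptyset}$ and $N_{\lambda,\emptyset}$. Both are covered by the following standard form of the Vandermonde determinant; compare \cite[Section~2.1]{Krat}.

\begin{lem}\label{lem:vdm}
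Let $A$ be an operator such that $Ax^m$ is monic of degree $m$ for every $m$. Suppose that
\[
A_{m,k}=r_mf_k(z_m)\qquad(m\ge0,\ 0\le k<n),
\]
where $r_m,z_m\in F$ and each $f_k$ is a polynomial of degree less than $n$. Then
\[
[s_\emptyset]\,\widehat As_\lambda=\prod_{i=1}^n\frac{r_{l_i}}{r_{n-i}}
\prod_{1\le i<j\le n}\frac{z_{l_j}-z_{l_i}}{z_{n-j}-z_{n-i}}.
\]
\end{lem}
\begin{proof}
The matrix $(f_{n-i}(z_{l_j}))$ is the product of the coefficient matrix of the $f_k$ and a Vandermonde matrix. By \eqref{eq:minor}, the left side is therefore $C\prod_ir_{l_i}\prod_{i<j}(z_{l_j}-z_{l_i})$, with $C$ independent of $\lambda$. For $\lambda=\mu=\emptyset$ the matrix in \eqref{eq:minor} is unitriangular, and this determines $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
First take $A=P^{-1}$, for which $A_{m,k}=\sigma_{m,k}$. By \eqref{eq:sigma}, Lemma~\ref{lem:vdm} applies with
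\[
z_m=q^m,\qquad r_m=\frac{(aq)_m}{(abq^2)_{m+n-1}},\qquad
f_k(z)=\frac{(abq^2)_{2k}}{(q)_k(aq)_k}\,(q^{1-k}z)_k\,(abq^{k+2}z)_{n-1-k}.
\]
With \eqref{eq:MN}, it gives
\[
M_{\lambda,\emptyset}=V_\lambda\prod_{i=1}^n\frac{(aq^{n-i+1})_{\lambda_i}}{(abq^{2n-i+1})_{\lambda_i}}.
\]
Since $a=-uv$ and $ab=u^2$, this is \eqref{eq:prod1} by Theorem~\ref{thm:moments}.

Next take $A=P$, for which $A_{m,k}=\nu_{m,k}$. By \eqref{eq:nu}, Lemma~\ref{lem:vdm} applies with
\[
z_m=\theta_m,\qquad r_m=\nu_{m,0},\qquad f_k(z)=\prod_{j=0}^{k-1}\frac{z-\theta_j}{\gamma_{j+1}(a)}.
\]
So $N_{\lambda,\emptyset}$ is the product of the following factors, computed from \eqref{eq:p} and \eqref{eq:theta}:
\begin{align*}
\frac{\nu_{l_i,0}}{\nu_{n-i,0}}
&=(-1)^{\lambda_i}q^{\binom{\lambda_i}2+(n-i)\lambda_i}\,
\frac{(aq^{n-i+1})_{\lambda_i}\,(abq^{n-i+1})_{n-i}}{(abq^{l_i+1})_{l_i}}
&&(1\le i\le n),\\
\frac{\theta_{l_j}-\theta_{l_i}}{\theta_{n-j}-\theta_{n-i}}
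&=q^{-\lambda_i-\lambda_j}\,\frac{q^{l_j}-q^{l_i}}{q^{n-j}-q^{n-i}}\cdot
\frac{1-abq^{l_i+l_j+1}}{1-abq^{2n-i-j+1}}
&&(1\le i<j\le n).
\end{align*}
For each $i$, the product $\prod_{j>i}(1-abq^{2n-i-j+1})$ cancels $(abq^{n-i+1})_{n-i}$. The powers of $q$ in front have total exponent
\[
\sum_{i=1}^n\left(\binom{\lambda_i}2+(n-i)\lambda_i-(n-1)\lambda_i\right)=n(\lambda')-n(\lambda).
\]
Hence $(-1)^{|\lambda|}N_{\lambda,\emptyset}$ is the right side of \eqref{eq:prod2}, and Theorem~\ref{thm:moments} completes the proof.
\end{proof}

The cases of \eqref{eq:prod1} in which $\lambda$ is a single row or a single column are equivalent to the refined truncated theorems of \cite{trunc}. These were the starting point in \cite{LHT}, and here they are consequences.

\section{Further study}\label{sec:further}

We close with two questions suggested by the proof.
\begin{enumerate}
\item Proposition~\ref{prop:tableaux} uses only the order of the letters. It remains true for arbitrary weights, and with $t/m$ replaced by $t/d_m$ for any positive sequence $(d_m)$. Is there an analog of \eqref{eq:step} for the sequences studied in \cite{BME2}?
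\item Which of the models of infinite height in \cite{CJKK} arise, as in Proposition~\ref{prop:diag}, from iterating a change of basis between two bidiagonal forms of one operator?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BMVZ}
P.~Baseilhac, X.~Martin, L.~Vinet, and A.~Zhedanov.
\newblock Little and big $q$-Jacobi polynomials and the Askey--Wilson algebra.
\newblock arXiv:1806.02656.

\bibitem{BFZ}
A.~Berenstein, S.~Fomin, and A.~Zelevinsky.
\newblock Parametrizations of canonical bases and totally positive matrices.
\newblock {\em Adv. Math.}, 122:49--149, 1996.

\bibitem{BME1}
M.~Bousquet-M\'elou and K.~Eriksson.
\newblock Lecture hall partitions.
\newblock {\em Ramanujan J.}, 1(1):101--111, 1997.

\bibitem{BME2}
M.~Bousquet-M\'elou and K.~Eriksson.
\newblock Lecture hall partitions II.
\newblock {\em Ramanujan J.}, 1(2):165--186, 1997.

\bibitem{BME3}
M.~Bousquet-M\'elou and K.~Eriksson.
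\newblock A refinement of the lecture hall theorem.
\newblock {\em J. Combin. Theory Ser. A}, 86(1):63--84, 1999.

\bibitem{CJKK}
S.~Corteel, B.~Jonnadula, J.~P. Keating, and J.~S. Kim.
\newblock Lecture hall graphs and the Askey scheme.
\newblock {\em Adv. Math.}, Article 111056, 2026. arXiv:2311.12761.

\bibitem{LHT}
S.~Corteel and J.~S. Kim.
\newblock Lecture hall tableaux.
\newblock {\em Adv. Math.}, 371:107266, 2020. arXiv:1804.02489.

\bibitem{bounded}
S.~Corteel and J.~S. Kim.
\newblock Enumeration of bounded lecture hall tableaux.
\newblock {\em S\'em. Lothar. Combin.}, 81:Art. B81f, 2020.

\bibitem{ALHC}
S.~Corteel and C.~D. Savage.
\newblock Anti-lecture hall compositions.
\newblock {\em Discrete Math.}, 263:275--280, 2003.

\bibitem{trunc}
S.~Corteel and C.~D. Savage.
\newblock Lecture hall theorems, $q$-series and truncated objects.
\newblock {\em J. Combin. Theory Ser. A}, 108(2):217--245, 2004.

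\bibitem{FG}
S.~Fomin and C.~Greene.
\newblock Noncommutative Schur functions and their applications.
\newblock {\em Discrete Math.}, 193:179--200, 1998.

\bibitem{Kadell}
K.~W.~J. Kadell.
\newblock A proof of some $q$-analogues of Selberg's integral for $k=1$.
\newblock {\em SIAM J. Math. Anal.}, 19(4):944--968, 1988.

\bibitem{KLS}
R.~Koekoek, P.~A. Lesky, and R.~F. Swarttouw.
\newblock {\em Hypergeometric orthogonal polynomials and their $q$-analogues}.
\newblock Springer, Berlin, 2010.

\bibitem{Koornwinder}
T.~H. Koornwinder.
\newblock Charting the $q$-Askey scheme.
\newblock arXiv:2108.03858.

\bibitem{Krat}
C.~Krattenthaler.
\newblock Advanced determinant calculus.
\newblock {\em S\'em. Lothar. Combin.}, 42:Art. B42q, 1999.

\bibitem{Savage}
C.~D. Savage.
\newblock The mathematics of lecture hall partitions.
\newblock {\em J. Combin. Theory Ser. A}, 144:443--475, 2016.

\bibitem{Stokman}
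J.~V. Stokman.
\newblock Multivariable big and little $q$-Jacobi polynomials.
\newblock {\em SIAM J. Math. Anal.}, 28(2):452--480, 1997.

\bibitem{VS}
L.~Verde-Star.
\newblock A unified construction of all the hypergeometric and basic hypergeometric families of orthogonal polynomial sequences.
\newblock {\em Linear Algebra Appl.}, 627:242--274, 2021. arXiv:2002.07932.

\bibitem{VZ}
L.~Vinet and A.~Zhedanov.
\newblock Hypergeometric orthogonal polynomials with respect to Newtonian bases.
\newblock {\em SIGMA}, 12:048, 2016.

\end{thebibliography}

\end{document}
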